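\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fdim}{\operatorname{F.dim}}
\newcommand{\Pone}{\mathcal P_1}
\newcommand{\Fone}{\mathcal F_1}
\newcommand{\Div}{\mathcal D}
\newcommand{\WI}{\mathcal{WI}}

\begin{document}
\title[Homological conditions for Ore rings]{A Short Proof of the Equivalence of Some Homological Conditions for Ore Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cotorsion pair, Divisible module, Ore ring, Strongly flat module.}

\begin{abstract}
Let $R$ be a right and left Ore ring whose classical ring of quotients $Q$ satisfies $\Fdim(Q_Q)=0$. Facchini and Nazemian showed that eight conditions on right $R$-modules are equivalent. Among them are: all flat modules are strongly flat; all modules of weak dimension $\le 1$ have projective dimension $\le 1$; all divisible modules are weak-injective. We give a short, self-contained proof of the whole theorem, using only elementary properties of $\Ext$ and Zorn's Lemma. It needs no tilting theory, no Mittag-Leffler conditions and no theory of perfect rings.
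\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem~5.2]{FN}, Facchini and Nazemian carried over to noncommutative rings a large part of a theorem of Fuchs and Salce \cite[Theorem~7.1]{FS} on almost perfect commutative rings. Our purpose is to prove their result, with the same hypotheses and conclusions, from two elementary constructions.

The subject goes back to modules over commutative domains. Matlis \cite{Matlis} showed that divisible modules are homomorphic images of injective modules when the field of fractions has projective dimension one. Bazzoni and Salce \cite{BS1,BS2} identified the domains whose flat modules are all strongly flat: they are the almost perfect domains. Fuchs and Salce \cite{FS} allowed zero-divisors, and Bazzoni and Positselski \cite{BP} treated arbitrary multiplicative subsets of commutative rings.

The theorem of \cite{FN} concerns a right and left Ore ring $R$ whose classical ring of quotients $Q$ has $\Fdim(Q_Q)=0$. It asserts the equivalence of the following statements about right $R$-modules.

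\smallskip
(i) Every flat module is strongly flat.

(ii) Every Matlis-cotorsion module is Enochs-cotorsion.

(iii) Every $h$-divisible module is weak-injective.

(iv) Every homomorphic image of a weak-injective module is weak-injective.

(v) Every homomorphic image of an injective module is weak-injective.

(vi) $\Fone\subseteq\Pone$.

(vii) $(\Pone,\Div)$ and $(\Fone,\WI)$ are the same cotorsion pair.

(viii) Every divisible module is weak-injective.
\smallskip

The proof in \cite{FN}, the only one we know in this generality, has three substantial steps, and we shorten each of them.

First, the passage from (ii) to (vi) goes there through the modules $\Hom_R(Q/R,D)$ and Bass' theory of perfect rings \cite{Bass}. We use a single universal extension, of the kind introduced by Bongartz \cite{Bongartz}. Second, the converse is proved there by reducing to $h$-reduced modules, by means of \cite[Theorem~3.5]{AS}. We keep the exact sequence with which that proof ends, and observe that no reduction is needed.

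Third, (vii) and (viii) are reached there by quoting that divisible modules are $h$-divisible when $Q_R$ has projective dimension $\le1$. This is a result of Angeleri H\"ugel and S\'anchez \cite[Corollary~4.14]{AS}, obtained within tilting theory after the work \cite{AHT}. We prove directly that $(\Pone,\Div)$ is a cotorsion pair whenever $\Fdim(Q_Q)=0$. The closest earlier result is due to Bazzoni and Herbera \cite[\S7]{BH}, who proved this for $\aleph_0$-noetherian $Q$ using relative Mittag-Leffler conditions; for commutative rings, see also \cite{Fuchs,FS}. Our argument combines known devices. It uses Eilenberg's trick, countable closures as in Kaplansky \cite{Kaplansky}, and a stepwise extension of morphisms as in Eklof's Lemma \cite{Eklof}. It also uses the fact that a countable part of a splitting over $Q$ involves only countably many denominators, which is exploited for commutative rings in \cite[Proposition~2.2]{HPS} and \cite{HL}. The remaining implications are formal, and we treat them essentially as in \cite{FN}.

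The hypotheses grow from one section to the next. In Section~\ref{flat}, $R\subseteq Q$ is a ring epimorphism with ${}_RQ$ flat. In Section~\ref{ore}, $Q$ is the classical ring of quotients of a right and left Ore ring. In Section~\ref{main}, we add $\Fdim(Q_Q)=0$ and prove the theorem.

\smallskip
We end with the terminology. Modules are right modules, over $R$ unless another ring is named, and $\otimes$ means $\otimes_R$. The classes $\Pone$ and $\Fone$ consist of the modules of projective dimension $\le1$ and of weak dimension $\le 1$, respectively. For a class $\mathcal A$, we write $\mathcal A^\perp$ (resp.\ ${}^\perp\mathcal A$) for the class of modules $X$ with $\Ext^1_R(A,X)=0$ (resp.\ $\Ext^1_R(X,A)=0$) for all $A\in\mathcal A$. A pair $(\mathcal A,\mathcal B)$ is a \emph{cotorsion pair} if $\mathcal A^\perp=\mathcal B$ and ${}^\perp\mathcal B=\mathcal A$. The modules in $\{Q\}^\perp$ are \emph{Matlis-cotorsion}, those in ${}^\perp(\{Q\}^\perp)$ are \emph{strongly flat}, and those in $\WI:=\Fone^\perp$ are \emph{weak-injective}. A module $C$ is \emph{Enochs-cotorsion} if $\Ext^1_R(F,C)=0$ for all flat $F$. A module is \emph{$h$-divisible} if it is an $R$-homomorphic image of a $Q$-module. The class $\Div$ of \emph{divisible} modules consists of those $D$ with $Ds=D$ for all regular $s\in R$. Finally, $\Fdim(Q_Q)=0$ says that all right $Q$-modules of finite projective dimension over $Q$ are projective.

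\section{Left flat ring epimorphisms}\label{flat}

\emph{Throughout this section, $R$ is a subring of $Q$, the left module ${}_RQ$ is flat, and multiplication $Q\otimes Q\to Q$ is bijective.} We record three standard facts.

\begin{itemize}
\item[(1)] $\Ext^n_R(M,V)\cong\Ext^n_Q(M\otimes Q,V)$ for all $R$-modules $M$, all $Q$-modules $V$ and all $n\ge0$.

[The exact functor $-\otimes Q$ takes a projective resolution of $M$ to a projective resolution of $M\otimes Q$ over $Q$, and $\Hom_R(-,V)\cong\Hom_Q(-\otimes Q,V)$.]

\item[(2)] All $Q$-modules are Matlis-cotorsion.

[Take $M=Q$ in (1).]

\item[(3)] If $\Ext^1_R(M,H)=0$ for all homomorphic images $H$ of injective modules, then $M\in\Pone$.

[Embed any module $X$ in an injective module $E$. Then $\Ext^2_R(M,X)\cong\Ext^1_R(M,E/X)=0$.]
\end{itemize}

Our first construction is Bongartz's universal extension.

\begin{lemma}\label{universal}
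Every module $X$ fits into an exact sequence $0\to X\to C\to V\to0$ in which $C$ is Matlis-cotorsion and $V$ is a $Q$-module.
\end{lemma}

\begin{proof}
Put $Y:=\Ext^1_R(Q,X)$ and $V:=Q^{(Y)}$. Since $\Ext^1_R(V,X)\cong\Ext^1_R(Q,X)^Y$, there is an extension $0\to X\to C\to V\to 0$ whose pullback along the $y$-th injection $Q\to V$ has class $y$, for each $y\in Y$. The connecting map $\Hom_R(Q,V)\to\Ext^1_R(Q,X)$ is therefore onto. Hence $\Ext^1_R(Q,C)$ embeds in $\Ext^1_R(Q,V)$, which is zero by (2).
\end{proof}

\section{Right and left Ore rings}\label{ore}

\emph{From now on, $R$ is a right and left Ore ring, $S$ is its set of regular elements, and $Q=R[S^{-1}]=[S^{-1}]R$.} Put $K:=Q/R$. We continue the list of standard facts.

\begin{itemize}
\item[(4)] Both $Q_R$ and ${}_RQ$ are flat, and Section~\ref{flat} applies.

[They are the directed unions of the free modules $s^{-1}R$ and $Rs^{-1}$ ($s\in S$), respectively. The identity $q\otimes rs^{-1}=qrs^{-1}\otimes1$ shows that $q\mapsto q\otimes1$ is inverse to multiplication.]

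\item[(5)] Weak-injective modules are $h$-divisible, and $h$-divisible modules are divisible.

[By (4), $K\in\Fone$. So if $W$ is weak-injective, every morphism $R\to W$ extends to $Q$, and $W$ is an image of a direct sum of copies of $Q$. The second assertion holds because $Q$-modules are divisible and divisibility passes to quotients.]

\item[(6)] $\Pone^\perp\subseteq\Div$.

[For $s\in S$, we have $R/sR\in\Pone$ and $\Ext^1_R(R/sR,D)\cong D/Ds$.]
\end{itemize}

A morphism from $R$ into a divisible module need not extend to $Q$, but it can be extended to any countably many elements of $Q$.

\begin{lemma}\label{countable}
Given $q_1,q_2,\ldots\in Q$, there is a submodule $L$ of $Q_R$ containing $R$ and all the $q_n$, such that every morphism from $R$ into a divisible module extends to $L$.
\end{lemma}

\begin{proof}
Put $s_0:=1$. Recursively, choose $t_n\in S$ with $t_ns_{n-1}q_n\in R$, and put $s_n:=t_ns_{n-1}$. Then $q_n\in s_n^{-1}R$ and $s_{n-1}^{-1}=s_n^{-1}t_n$. Let $L$ be the union of the ascending chain of the modules $s_n^{-1}R$. Given a divisible module $D$ and $d_0\in D$, choose successively $d_n\in D$ with $d_nt_n=d_{n-1}$. The morphisms $s_n^{-1}R\to D$, $s_n^{-1}r\mapsto d_nr$, extend one another. They define a morphism $L\to D$ sending $1$ to $d_0$.
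\end{proof}

The next proof is our second construction.

\begin{proposition}\label{divisible}
Let $M\in\Pone$. If $\Ext^1_R(M,V)=0$ for all $Q$-modules $V$, then $\Ext^1_R(M,D)=0$ for all divisible modules $D$.
\end{proposition}

\begin{proof}
Take a projective resolution $0\to P'\to P\to M\to0$ and a free module $G$ having both $P$ and $P'$ as direct summands. By Eilenberg's trick, $P\oplus G^{(\mathbb N)}\cong G^{(\mathbb N)}\cong P'\oplus G^{(\mathbb N)}$. Adding $G^{(\mathbb N)}$ to both terms thus gives a resolution
\[
0\longrightarrow R^{(I)}\stackrel{\alpha}{\longrightarrow}R^{(I)}\longrightarrow M\longrightarrow0 .
\]
As $\Ext^1_R(M,Q^{(I)})=0$, there is a morphism $\beta\colon R^{(I)}\to Q^{(I)}$ with $\beta\alpha(x)=x$ for all $x\in R^{(I)}$. Let $D$ be divisible and let $f\colon R^{(I)}\to D$ be a morphism. We have to find $g\colon R^{(I)}\to D$ with $g\alpha=f$.

Let $(e_i)_{i\in I}$ be the standard basis. Call a subset $J\subseteq I$ \emph{closed} if
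\[
\alpha(R^{(J)})\subseteq R^{(J)}\quad\text{and}\quad\beta(R^{(J)})\subseteq Q^{(J)}.
\]
Unions of closed sets are closed. Each $i\in I$ lies in a countable closed set: start with $\{i\}$, and repeatedly adjoin the finite supports of $\alpha(e_j)$ and $\beta(e_j)$ for all indices $j$ obtained so far.

Consider the pairs $(J,g)$ in which $J$ is closed and $g\colon R^{(J)}\to D$ is a morphism with $g\alpha=f$ on $R^{(J)}$, ordered by extension. One such pair is $(\emptyset,0)$, and the union of a chain of pairs is a pair. By Zorn's Lemma, there is a maximal pair $(J,g)$. Suppose that $J\ne I$, and choose a countable closed set $J'\not\subseteq J$.

Apply Lemma~\ref{countable} to the countably many coordinates of the elements $\beta(e_j)$, $j\in J'$, to get $L\subseteq Q$. The submodule
\[
N:=Q^{(J)}\oplus L^{(I\setminus J)}
\]
of $Q^{(I)}$ contains both $R^{(I)}$ and $\beta(R^{(J\cup J')})$. Extend $g$ to $R^{(I)}$ by setting $g(e_i)=0$ for $i\notin J$. The morphism $f-g\alpha\colon R^{(I)}\to D$ vanishes on $R^{(J)}$. So it extends to a morphism $h\colon N\to D$ vanishing on $Q^{(J)}$: on each coordinate outside $J$, use Lemma~\ref{countable}. Define
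\[
g':=g+h\beta\colon R^{(J\cup J')}\to D .
\]
Then $g'=g$ on $R^{(J)}$, because $\beta(R^{(J)})\subseteq Q^{(J)}$. For $x\in R^{(J\cup J')}$, we have $\alpha(x)\in R^{(J\cup J')}$ and
\[
g'\alpha(x)=g\alpha(x)+h(x)=f(x).
\]
The pair $(J\cup J',g')$ contradicts the maximality of $(J,g)$. Hence $J=I$.
\end{proof}

\section{Ore rings with $\Fdim(Q_Q)=0$}\label{main}

\emph{We keep the hypotheses of Section~\ref{ore}, and assume in addition that $\Fdim(Q_Q)=0$.} This assumption enters only through the following lemma, whose case $M\in\Pone$ also appears in the proof in \cite{FN}.

\begin{lemma}\label{drop}
Suppose that $\Ext^2_R(M,V)=0$ for all $Q$-modules $V$, as happens when $M\in\Pone$. Then $M\otimes Q$ is a projective $Q$-module, and $\Ext^1_R(M,V)=0$ for all $Q$-modules $V$.
\end{lemma}

\begin{proof}
By (1) with $n=2$, the $Q$-module $M\otimes Q$ has projective dimension $\le1$, so it is projective. Now use (1) with $n=1$.
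\end{proof}

\begin{corollary}\label{pair}
$(\Pone,\Div)$ is a cotorsion pair.
\end{corollary}

\begin{proof}
Lemma~\ref{drop} and Proposition~\ref{divisible} give $\Ext^1_R(M,D)=0$ for all $M\in\Pone$ and $D\in\Div$. Moreover, $\Pone^\perp\subseteq\Div$ by (6). Homomorphic images of injective modules are divisible by (5), so ${}^\perp\Div\subseteq\Pone$ by (3).
\end{proof}

\begin{theorem}[Facchini and Nazemian]\label{theorem}
Let $R$ be a right and left Ore ring whose classical ring of quotients $Q$ satisfies $\Fdim(Q_Q)=0$. The following statements about right $R$-modules are equivalent.
\begin{itemize}
\item[(i)] Every flat module is strongly flat.
\item[(ii)] Every Matlis-cotorsion module is Enochs-cotorsion.
\item[(iii)] Every $h$-divisible module is weak-injective.
\item[(iv)] Every homomorphic image of a weak-injective module is weak-injective.
\item[(v)] Every homomorphic image of an injective module is weak-injective.
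\item[(vi)] Every module of weak dimension $\le1$ has projective dimension $\le1$.
\item[(vii)] $(\Pone,\Div)$ and $(\Fone,\WI)$ are the same cotorsion pair.
\item[(viii)] Every divisible module is weak-injective.
\end{itemize}
\end{theorem}

\begin{proof}
(i)${}\Leftrightarrow{}$(ii). Each says that $\Ext^1_R(F,C)=0$ for all flat $F$ and all Matlis-cotorsion $C$.

\smallskip
(ii)${}\Rightarrow{}$(vi). Let $M\in\Fone$. A first syzygy $F$ of $M$ is flat, so
\[
\Ext^2_R(M,C)\cong\Ext^1_R(F,C)=0
\]
for all Matlis-cotorsion $C$. By (2) and Lemma~\ref{drop}, it follows that $\Ext^1_R(M,V)=0$ for all $Q$-modules $V$. For an arbitrary module $X$, the sequence of Lemma~\ref{universal} now yields an exact sequence
\[
0=\Ext^1_R(M,V)\to\Ext^2_R(M,X)\to\Ext^2_R(M,C)=0 .
\]
Thus $M\in\Pone$.

\smallskip
(vi)${}\Rightarrow{}$(ii). Let $F$ be flat and $C$ Matlis-cotorsion. Since $F$ is flat, the sequence
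\[
0\to F\to F\otimes Q\to F\otimes K\to0
\]
is exact. By (vi), $F\in\Pone$, so $F\otimes Q$ is a direct summand of a direct sum of copies of $Q$ by Lemma~\ref{drop}. Therefore $\Ext^1_R(F\otimes Q,C)=0$, and $F\otimes Q$ is a flat $R$-module by (4). Hence $F\otimes K\in\Fone\subseteq\Pone$. The exact sequence
\[
0=\Ext^1_R(F\otimes Q,C)\to\Ext^1_R(F,C)\to\Ext^2_R(F\otimes K,C)=0
\]
gives (ii).

\smallskip
(vi)${}\Rightarrow{}$(vii). We have $\Fone=\Pone$, so $\WI=\Pone^\perp$. Apply Corollary~\ref{pair}.

\smallskip
(vii)${}\Rightarrow{}$(viii) is immediate, and (viii)${}\Rightarrow{}$(iii) follows from (5).

\smallskip
(iii)${}\Rightarrow{}$(iv). By (5), homomorphic images of weak-injective modules are $h$-divisible.

\smallskip
(iv)${}\Rightarrow{}$(v) holds because injective modules are weak-injective, and (v)${}\Rightarrow{}$(vi) follows from (3).
\end{proof}

\end{document}
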